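\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\OO}{\mathscr{O}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\setlist[enumerate]{itemsep=0pt,topsep=2pt}
\setlist[enumerate,1]{label=\emph{(\roman*)}}

\title{\bf\large Classifying tilings of Dynkin type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Short proved that tame $\mathrm{SL}_2$-tilings correspond to pairs of paths in the Farey graph. We extend this classification from $\mathrm{SL}_2$ to every Dynkin type, over every commutative ring. Pairs of paths in the Farey graph of a Chevalley group correspond to tilings together with values for their universally Laurent functions. Over a field, tilings without zeros need no extra data, and we classify them in all Kac--Moody types. We then ask when the entries alone determine the paths, as they do for $\mathrm{SL}_2$, and answer this for all Dynkin types but two. They do in types $A_r$, $C_r$ and $G_2$. They do not in types $B_r$ ($r\geq4$), $D_r$ ($r\geq5$), $E_6$, $E_7$, $E_8$ and $F_4$.
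\end{abstract}

\section{Introduction}\label{sec1}

An $\mathrm{SL}_k$-tiling is a bi-infinite matrix whose contiguous $k\times k$ minors all equal $1$. It is called tame when its contiguous minors of size $k+1$ vanish \cite{BeRe}. Building on work of Morier-Genoud, Ovsienko and Tabachnikov \cite{MoOvTa}, Short \cite[Theorem~1.1]{Sh} classified the tame integer $\mathrm{SL}_2$-tilings. Up to sign, they correspond to the $\mathrm{SL}_2(\Z)$-orbits of pairs of bi-infinite paths $a_i/b_i$ and $c_j/d_j$ in the Farey graph, through the formula $m_{i,j}=a_id_j-b_ic_j$.

The array in Figure~\ref{fig1} obeys a different rule: each contiguous $3\times3$ determinant is the square of its central entry.

\begin{figure}[ht]
\[
\begin{matrix}
24&6&2&1&1\\
6&2&1&1&2\\
2&1&1&2&6\\
1&1&2&6&24\\
1&2&6&24&126
\end{matrix}
\]
\caption{Part of the first matrix of a tiling of type $G_2$}
\label{fig1}
\end{figure}

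Arrays of this kind also come from pairs of paths, in a Farey graph attached to the exceptional group $G_2$. There is a similar rule for each Cartan matrix, and our purpose is to carry Short's theorem over to all Dynkin types.

Throughout, $C=(c_{ab})$ is an $r\times r$ generalised Cartan matrix and $R$ is a commutative ring with identity. We say that $C$ is of \emph{Dynkin type} if it is indecomposable and of finite type.

\begin{definition}
A \emph{$C$-tiling} over $R$ is a list $\M=(\M^1,\dots,\M^r)$ of bi-infinite matrices, with entries $m^a_{i,j}\in R$, such that
\begin{equation}\label{rule}
m^a_{i,j}\,m^a_{i+1,j+1}-m^a_{i,j+1}\,m^a_{i+1,j}
=\prod_{b<a}\bigl(m^b_{i+1,j+1}\bigr)^{-c_{ba}}\prod_{b>a}\bigl(m^b_{i,j}\bigr)^{-c_{ba}},
\end{equation}
for $1\leq a\leq r$ and $i,j\in\Z$. \emph{Diagonal $d$} of $\M$ consists of the entries $m^a_{i,j}$ with $j-i=d$, for all $a$.
\end{definition}

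In type $A_1$ this is an $\mathrm{SL}_2$-tiling. In type $A_{k-1}$, equation~\eqref{rule} is the Desnanot--Jacobi identity for the contiguous $a\times a$ minors of an $\mathrm{SL}_k$-tiling. For simply laced $C$ it is the unrestricted $T$-system \cite{KuNaSu} with different indexing, and in general it is a form of the discrete Toda system of \cite{GaHaYa}. In type $G_2$, with $c_{21}=-1$ and $c_{12}=-3$, the matrix $\M^2$ consists of the contiguous $2\times2$ minors of $\M^1$. If $\M^1$ has no zeros, then the Desnanot--Jacobi identity turns the remaining equation into the rule of Figure~\ref{fig1}.

We turn to the graphs. If $C$ is of Dynkin type, let $G$ be the simply connected Chevalley group scheme over $\Z$ with $c_{ab}=\langle\alpha_a^\vee,\alpha_b\rangle$. Otherwise we always assume that $R$ is a field of characteristic $0$, and $G(R)$ is the minimal simply connected Kac--Moody group. Let $U$ be the positive unipotent subgroup, $\bar s_a$ the standard lift of the $a$th simple reflection, $g\mapsto g^T$ the transpose, and $\Delta_a$ the $a$th principal minor. These are recalled in Section~\ref{sec2}.

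\begin{definition}
The \emph{Farey graph} of $G$ over $R$ has vertex set $G(R)/U(R)$. It has a directed edge of \emph{colour} $a$ from $gU$ to $g\bar s_aU$, for each $g\in G(R)$ and $1\leq a\leq r$. A \emph{bi-infinite path} is a sequence of vertices $\gamma=(\gamma_n)_{n\in\Z}$ with an edge $\gamma_{n-1}\to\gamma_n$ of colour $a(n)\equiv n\pmod r$, for each $n$.
\end{definition}

Let $\PP$ be the set of bi-infinite paths. Two vertices have \emph{pairings} $\Delta_a(gU,hU)=\Delta_a(g^Th)$, and we call the vertices \emph{opposite} if all $r$ pairings are units. For $\gamma,\delta\in\PP$, we will see that
\begin{equation}\label{entries}
m^a_{i,j}=\Delta_a(\gamma_{ri},\delta_{rj})
\end{equation}
defines a $C$-tiling. It is unchanged by the action $g(\gamma,\delta)=((g^T)^{-1}\gamma,g\delta)$ of $G(R)$, so we obtain a map
\[
\Phi\colon(\PP\times\PP)/G(R)\longrightarrow\{\text{$C$-tilings over $R$}\}.
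\]
For $\mathrm{SL}_2(\Z)$, the vertices are the primitive vectors in $\Z^2$, the edges are the pairs with determinant $1$, and the pairing is the scalar product. Rotating $\gamma$ through a right angle gives Short's formula and his action. Each path in the classical Farey graph has two lifts to our graph, which accounts for the sign in his theorem.

The image of $\Phi$ will be described in terms of equation~\eqref{rule} alone. Suppose that $C$ is of Dynkin type. Place independent indeterminates on diagonals $0$ and $1$, and use \eqref{rule} to compute the other entries as rational functions of them. We call the result the \emph{generic tiling}; we will see that none of its entries is zero. Let $\LL_d$ be the ring of integer Laurent polynomials in its entries on diagonals $d$ and $d+1$, and let
\[
\LL=\bigcap_{d\in\Z}\LL_d .
\]
This ring of universally Laurent functions turns out to contain every entry of the generic tiling.

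\begin{definition}
A \emph{taming} of a $C$-tiling $\M$ over $R$ is a ring homomorphism $\LL\to R$ that takes each entry of the generic tiling to the corresponding entry of $\M$. We say that $\M$ is \emph{tame} if it has a taming.
\end{definition}

This extends the usual notion: the tame tilings of type $A_{k-1}$ are exactly the tame $\mathrm{SL}_k$-tilings, listed with their contiguous minors (Lemma~\ref{lemA}). Our main result follows.

\begin{theorem}\label{thm1}
Let $C$ be of Dynkin type and let $R$ be any commutative ring. There is a one-to-one correspondence
\[
(\PP\times\PP)/G(R)\longrightarrow\operatorname{Hom}(\LL,R),
\]
natural in $R$, that takes the orbit of $(\gamma,\delta)$ to a taming of $\Phi(\gamma,\delta)$. Thus the image of $\Phi$ is the set of tame $C$-tilings, and the orbits that give a particular tiling correspond to its tamings.
\end{theorem}

The proof shows that $\LL$ is a polynomial ring in countably many variables over the coordinate ring $\Z[G]$.

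Since $\LL\subset\LL_d$, a tiling with no zero divisors on two consecutive diagonals has at most one taming. For tilings without zeros over a field, tamings are not needed at all, and neither is the assumption of Dynkin type.

\begin{theorem}\label{thm2}
Let $C$ be any generalised Cartan matrix and let $R$ be a field, of characteristic $0$ unless $C$ is of Dynkin type. Then $\Phi$ restricts to a one-to-one correspondence between the orbits of pairs $(\gamma,\delta)$ in which every vertex of $\gamma$ is opposite every vertex of $\delta$, and the $C$-tilings with no zero entries.
\end{theorem}

One would like to remove tamings from Theorem~\ref{thm1} entirely, so that it reads just as Short's theorem does. Our last two results say when this can be done.

\begin{theorem}\label{thm3}
Let $C$ be of type $A_r$, $C_r$ or $G_2$.
\begin{enumerate}
\item Over every commutative ring $R$, the map $\Phi$ is a one-to-one correspondence between $(\PP\times\PP)/G(R)$ and the set of tame $C$-tilings.
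\item Every $C$-tiling by nonzero integers is tame over $\Z$.
\end{enumerate}
\end{theorem}

For example, take any bi-infinite integer matrix that obeys the rule of Figure~\ref{fig1} and whose entries and contiguous $2\times2$ minors are nonzero. It comes from a pair of paths in the Farey graph of $G_2(\Z)$, and this pair is unique up to the action of $G_2(\Z)$.

\begin{theorem}\label{thm4}
Let $R=\Z$.
\begin{enumerate}
\item In types $B_r$ $(r\geq4)$, $D_r$ $(r\geq5)$, $E_6$, $E_7$, $E_8$ and $F_4$, the map $\Phi$ is not injective. In the last four types there is a pair of paths whose tiling is identically zero.
\item In types $D_r$ $(r\geq5)$, $E_6$, $E_7$, $E_8$ and $F_4$, there is a $C$-tiling by positive integers that is not tame over $\Z$.
\end{enumerate}
\end{theorem}

Part (i) shows that the tamings in Theorem~\ref{thm1} cannot be discarded. The tilings in part (ii) are tame over $\Q$, by Theorems~\ref{thm1} and~\ref{thm2}. In those types, therefore, no system of polynomial equations in the entries describes the image of $\Phi$ over $\Z$, and tameness cannot be defined by the vanishing of determinants.

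Theorems~\ref{thm3} and~\ref{thm4} decide whether $\Phi$ is injective over $\Z$ in every Dynkin type except $B_3$ and $D_4$. We have not settled those two cases. Nor do we know whether Theorem~\ref{thm3}(ii) holds in types $B_r$ $(r\geq3)$ and $D_4$.

Short's theorem has been extended before. Short, van Son and Zabolotskii \cite{ShVaZa} proved it for $\mathrm{SL}_2$ over any commutative ring. Peterson and Serhiyenko \cite{PeSe} proved it for $\mathrm{SL}_k$ over $\Z$, following the linear-algebraic description of tame tilings in \cite{BeRe}. These classifications are type $A$ cases of our results. Karpenkov, Short, van Son and Zabolotskii \cite{KaShVaZa} went in another direction, which we do not pursue, by allowing $2\times2$ minors other than~$1$. Friezes related to type $C_2$ were studied by Morier-Genoud \cite{Mo}.

Our methods for Theorems~\ref{thm1} and~\ref{thm2} come from cluster theory. The ring $\LL$ is modelled on the upper cluster algebras of Berenstein, Fomin and Zelevinsky \cite{BeFoZe}, and the coprimality argument in Section~\ref{sec4} is a standard device in that subject. Pairs of finite chains of flags, subject to genericity conditions at their ends, form the double Bott--Samelson cells of Shen and Weng \cite{ShWe}. Lemma~\ref{lemchart}, which gives Theorem~\ref{thm2}, is a bi-infinite relative of their torus charts. A single bi-infinite path is closely related to a band in the sense of Francone and Leclerc \cite{FrLe}, who find cluster structures on rings of functions of one band for simply laced groups in characteristic $0$.

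\section{Paths in Farey graphs}\label{sec2}

We first collect some standard facts; see \cite{FoZe,Ja} for Dynkin type and \cite{Ku,Ma} for Kac--Moody groups. Let $H$ be the maximal torus, $U^-$ the negative unipotent subgroup, $W$ the Weyl group, and $\omega_a$ the fundamental weights. We often write $U$ for $U(R)$. The root homomorphisms $\varphi_a\colon\mathrm{SL}_2\to G$ give elements
\[
x_a(t)=\varphi_a\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
y_a(t)=\varphi_a\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad
\bar s_a=\varphi_a\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
The transpose is the anti-involution that fixes $H$ pointwise, exchanges $U$ and $U^-$, and satisfies $\varphi_a(A)^T=\varphi_a(A^T)$. In particular, $\bar s_a^T=\bar s_a^{-1}$. If $v_a$ is a highest weight vector of the $a$th fundamental module, then $\Delta_a(g)$ is the coefficient of $v_a$ in $gv_a$.

\begin{enumerate}[label=(G\arabic*),leftmargin=32pt]
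\item We have $\Delta_a(g^T)=\Delta_a(g)$, and $\Delta_a(g\tau)=\tau^{\omega_a}\Delta_a(g)$ for $\tau\in H$. The vector $v_a$ is fixed by $U$, and by the image of $\varphi_b$ for $b\neq a$. Also, $x_a(t)\bar s_a^{\pm1}v_a=\bar s_a^{\pm1}v_a\pm tv_a$.
\item Each element of $U$ can be written uniquely as $x_a(t)u$, with $t\in R$ and $u\in U\cap\bar s_aU\bar s_a^{-1}$.
\item The minors $\Delta_1(g),\dots,\Delta_r(g)$ are all units if and only if $g\in U^-HU$, and such a factorisation is unique. The minors give an isomorphism $H(R)\to(R^\times)^r$.
\item For all $g\in G(R)$,
\[
\Delta_a(g)\,\Delta_a(\bar s_a^{-1}g\bar s_a)-\Delta_a(g\bar s_a)\,\Delta_a(\bar s_a^{-1}g)=\prod_{b\neq a}\Delta_b(g)^{-c_{ba}}.
\]
\end{enumerate}

The last identity is due to Fomin and Zelevinsky \cite[Theorem~1.17]{FoZe}, and it holds in our generality for the following reason. The left side is the minor of $g$ on the plane spanned by $v_a$ and $\bar s_av_a$. The group $U$ preserves this plane and acts on it with determinant $1$. So the left side is invariant under $U$ on the right and, by transposition, under $U^-$ on the left. On $H$ both sides equal the character $2\omega_a-\alpha_a$. Hence they agree on $U^-HU$, which in Dynkin type is dense in the integral scheme $G$. In the Kac--Moody case, write $g$ as a product of elements $x_b(t)$ and $y_b(t)$. Both sides are polynomials in the parameters, and they agree on the nonempty open set where no $\Delta_b$ vanishes.

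The next lemma is immediate from (G1) and (G2).

\begin{lemma}\label{lemstep}
Let $x=gU$. The edges of colour $a$ that leave $x$ end at the vertices $x_t=gx_a(t)\bar s_aU$, and those that enter $x$ begin at the vertices $x_t=gx_a(t)\bar s_a^{-1}U$. In each case, distinct $t\in R$ give distinct vertices. For any vertex $z$,
\[
\Delta_a(z,x_t)=\Delta_a(z,x_0)\pm t\,\Delta_a(z,x)\qquad\text{and}\qquad\Delta_b(z,x_t)=\Delta_b(z,x)\quad(b\neq a),
\]
with the plus sign in the first case and the minus sign in the second.
\end{lemma}

Along a path, then, the $a$th pairing changes only across edges of colour $a$. It follows that every pairing $\Delta_a(\gamma_n,\delta_l)$ is one of the entries \eqref{entries}.

\begin{lemma}
For all $\gamma,\delta\in\PP$, formula~\eqref{entries} defines a $C$-tiling.
\end{lemma}

\begin{proof}
Write the edges $\gamma_{ri+a-1}\to\gamma_{ri+a}$ and $\delta_{rj+a-1}\to\delta_{rj+a}$ as $gU\to g\bar s_aU$ and $hU\to h\bar s_aU$, and apply (G4) to $g^Th$. The left side is that of \eqref{rule}. On the right, $\Delta_b(g^Th)$ equals $m^b_{i+1,j+1}$ if $b<a$, and $m^b_{i,j}$ if $b>a$.
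\end{proof}

We will often use the elements $\sigma_n$ defined by $\sigma_0=1$ and $\sigma_n=\sigma_{n-1}\bar s_{a(n)}$, for $n\in\Z$. The element $\bar c=\sigma_r$ lifts the Coxeter element $c=s_1\dotsb s_r$, and $\sigma_{rj}=\bar c^{\,j}$.

\section{Tilings without zeros}\label{sec3}

Theorem~\ref{thm2} rests on the following lemma, which is also needed for Theorem~\ref{thm1}.

\begin{lemma}\label{lemchart}
Let $d\in\Z$, and prescribe arbitrary units of $R$ on diagonals $d$ and $d+1$. There is exactly one orbit in $(\PP\times\PP)/G(R)$ whose tiling has these entries.
\end{lemma}

\begin{proof}
After shifting $\delta$ we may take $d=0$. Any pair can be moved so that $\gamma_0=U$, and the elements that preserve this condition are those of $U^-$. By (G3), an orbit has the prescribed entries $m^a_{0,0}$ if and only if it contains a pair with $\gamma_0=U$ and $\delta_0=\tau U$, where $\tau\in H$ is given by $\Delta_a(\tau)=m^a_{0,0}$. Moreover, it contains only one such pair.

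Now choose $\delta_1,\dots,\delta_r$ in turn. The condition on $\delta_a$ is $\Delta_a(\gamma_0,\delta_a)=m^a_{0,1}$. Since $\Delta_a(\gamma_0,\delta_{a-1})=m^a_{0,0}$ is a unit, Lemma~\ref{lemstep} gives exactly one choice. Next, the conditions $\Delta_a(\gamma_a,\delta_r)=m^a_{1,1}$ give exactly one choice of $\gamma_1,\dots,\gamma_r$, because the entries $m^a_{0,1}$ are units. We continue through the positions $(1,2),(2,2),(2,3),\dotsc$, and then backwards through $(-1,0),(-1,-1),(-2,-1),\dotsc$. Each prescribed entry determines one new vertex, and every vertex is reached.
\end{proof}

Let $\M$ be a $C$-tiling over a field with no zero entries. By the lemma, there is exactly one orbit whose tiling $\M'$ agrees with $\M$ on diagonals $0$ and $1$. Equation~\eqref{rule} expresses the product of an entry on diagonal $d-1$ and an entry on diagonal $d+1$ in terms of diagonal $d$. As the entries of $\M$ are nonzero, induction in both directions gives $\M'=\M$.

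Finally, a tiling $\Phi(\gamma,\delta)$ has no zeros exactly when every vertex of $\gamma$ is opposite every vertex of $\delta$. This proves Theorem~\ref{thm2}.

\section{Tame tilings}\label{sec4}

From now on $C$ is of Dynkin type. To prove Theorem~\ref{thm1}, we find a ring $\OO$ whose homomorphisms to $R$ are the orbits of pairs of paths, and then we show that $\OO=\LL$.

\begin{lemma}\label{lemreduced}
Let $s_{a_1}\dotsb s_{a_\ell}$ be a reduced expression for $w\in W$, and put $\rho_k=\bar s_{a_1}\dotsb\bar s_{a_k}$. Every finite path with colours $a_1,\dots,a_\ell$ has vertices $g\rho_kU$, $0\leq k\leq\ell$, for some $g\in G(R)$. Elements $g$ and $g'$ give the same path if and only if $g^{-1}g'\in U\cap\rho_\ell U\rho_\ell^{-1}$.
\end{lemma}

\begin{proof}
Suppose that the vertices up to index $k$ have the required form, and put $a=a_{k+1}$. The next vertex is $g\rho_kx_a(t)\bar s_aU$, for some $t$. Replace $g$ by $g\rho_kx_a(t)\rho_k^{-1}$. This puts the next vertex in the required form. It does not change the vertex of index $l\leq k$, because the root $s_{a_{l+1}}\dotsb s_{a_k}\alpha_a$ is positive.

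The condition on $g^{-1}g'$ says that the two paths have the same end points, so it is necessary. Conversely, the group $U\cap\rho_\ell U\rho_\ell^{-1}$ is the product of the root subgroups with $\beta>0$ and $w^{-1}\beta>0$. Such roots satisfy $(s_{a_1}\dotsb s_{a_k})^{-1}\beta>0$ for all $k$, so this group fixes every vertex $\rho_kU$.
\end{proof}

Our theorems do not depend on how the Dynkin diagram is numbered. Indeed, since the diagram is a tree, any two numberings are related by a sequence of the following two moves \cite[Section~3.16]{Hu}.

The first move exchanges labels $a$ and $a+1$ with $c_{a,a+1}=0$, and leaves equations~\eqref{rule} unchanged apart from the labels. In a path, we replace the middle vertex of each segment $gU\to g\bar s_aU\to g\bar s_a\bar s_{a+1}U$ by $g\bar s_{a+1}U$. This is a well-defined bijection, by Lemma~\ref{lemreduced}.

The second move makes the first label the last. It replaces $\gamma_n$ by $\gamma_{n+1}$ and $m^1_{i,j}$ by $m^1_{i+1,j+1}$, and leaves the other matrices alone.

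Both moves respect $\Phi$ and the action of $G(R)$. They also preserve each diagonal of a tiling, and hence the ring $\LL$.

In the rest of this section we use a \emph{bipartite numbering}, in which one class of a two-colouring of the diagram is listed first. Let $N$ be the number of positive roots. Then $s_{a(1)}\dotsb s_{a(N)}$ is a reduced expression for the longest element $w_0$ \cite[Chapter~V, \S6, Exercise~2]{Bo}. As $U\cap U^-$ is trivial, Lemma~\ref{lemreduced} shows that each path $\delta\in\PP$ has a unique \emph{frame} $F(\delta)\in G(R)$ such that
\[
\delta_n=F(\delta)\sigma_nU,\qquad 0\leq n\leq N.
\]
Put $g_n=F(\delta)\sigma_n$ for these $n$. By Lemma~\ref{lemstep}, there are unique $t_n\in R$ such that the remaining vertices are $\delta_n=g_nU$, where
\[
g_n=g_{n-1}x_{a(n)}(t_n)\bar s_{a(n)}\quad(n>N),\qquad
g_n=g_{n+1}x_{a(n+1)}(t_n)\bar s_{a(n+1)}^{-1}\quad(n<0).
\]
The frame and the parameters $t_n$ can be chosen freely. Left multiplication by $G(R)$ moves the frame and fixes the parameters.

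An orbit of pairs $(\gamma,\delta)$ therefore amounts to the element $F(\gamma)^TF(\delta)$ of $G(R)$ and the two sequences of parameters. In other words, there is a bijection, natural in $R$,
\begin{equation}\label{represent}
(\PP\times\PP)/G(R)\longrightarrow\operatorname{Hom}(\OO,R),\quad\text{where}\quad
\OO=\Z[G]\bigl[\,t_n,t_n':n<0\text{ or }n>N\,\bigr].
\end{equation}
The identity map of $\OO$ corresponds to a \emph{universal pair} of paths over $\OO$. Let $\mu^a_{i,j}\in\OO$ be the entries of its tiling. By naturality, the orbit corresponding to $f\colon\OO\to R$ has entries $f(\mu^a_{i,j})$.

\begin{lemma}\label{lemprime}
The ring $\OO$ is an integral domain with units $\pm1$, and each $\mu^a_{i,j}$ is a prime element of $\OO$.
\end{lemma}

\begin{proof}
The scheme $G$ is smooth over $\Z$ with connected fibres, so $\Z[G]$ and all the rings $\mathbb{F}_p[G]$ are integral domains. Since $G$ is semisimple and simply connected, $\mathbb{C}[G]$ is factorial and its units are constant. Evaluating at the identity, we see that the units of $\Z[G]$, and so of $\OO$, are $\pm1$.

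The function $\Delta_a$ is an eigenfunction of the connected group $U^-H\times HU$. Hence so is each of its irreducible factors in $\mathbb{C}[G]$, and each factor has a nonzero dominant weight. As $\omega_a$ is not a sum of two such weights, $\Delta_a$ is prime in $\mathbb{C}[G]$, and therefore in $\Q[G]$.

Since $\Delta_a(1)=1$, the function $\Delta_a$ is nonzero in every domain $\mathbb{F}_p[G]$. So $\Z[G]/(\Delta_a)$ is torsion-free, and it embeds in $\Q[G]/(\Delta_a)$. Thus $\mu^a_{0,0}=\Delta_a$ is prime in $\Z[G]$, and hence in $\OO$.

Shifting $\gamma$ by $ri$ steps and $\delta$ by $rj$ steps is a permutation of the orbits that is natural in $R$. By Yoneda's lemma it is induced by an automorphism of $\OO$, and this automorphism takes $\mu^a_{0,0}$ to $\mu^a_{i,j}$.
\end{proof}

We can now prove Theorem~\ref{thm1}. Let $\OO_d$ be the ring obtained from $\OO$ by inverting the entries $\mu^a_{i,j}$ on diagonals $d$ and $d+1$. By Lemma~\ref{lemchart} and \eqref{represent}, a homomorphism from $\OO_d$ to any ring $R$ is the same thing as an arbitrary choice of units of $R$ for those entries. Hence $\OO_d$ is the Laurent polynomial ring over $\Z$ in those entries. Taking $d=0$, and recalling that no $\mu^a_{i,j}$ is zero, we see that $(\mu^a_{i,j})$ is the generic tiling. Therefore $\LL_d=\OO_d$ for every $d$, and $\OO\subset\LL$.

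For the reverse inclusion, let $f\in\LL_{-1}\cap\LL_1$. Then $f=A/P=B/Q$, where $A,B\in\OO$, the element $P$ is a product of entries on diagonals $-1$ and $0$, and $Q$ is a product of entries on diagonals $1$ and $2$.

Use \eqref{rule} to write all these entries as Laurent polynomials in those on diagonals $0$ and $1$. In each entry on diagonals $1$ and $2$, some variable from diagonal $1$ occurs with a positive exponent. In the entries on diagonals $-1$ and $0$, none does. So no factor of $P$ is plus or minus a factor of $Q$. By Lemma~\ref{lemprime}, $P$ and $Q$ are products of primes with no prime in common, and the equation $AQ=BP$ shows that $P$ divides $A$. Thus $f\in\OO$.

We have shown that $\LL=\OO$, so \eqref{represent} is the correspondence required in Theorem~\ref{thm1}.

\section{Tilings of types $A$ and $C$}\label{sec5}

This section proves Theorem~\ref{thm3} for $G=\mathrm{SL}_k$, where $k=r+1$, and for $G=\mathrm{Sp}_k$, where $k=2r$. We use the standard numbering and the standard basis $e_1,\dots,e_k$. Thus $U$ consists of the upper unitriangular matrices in $G$, the transpose is the usual one, and $v_a=e_1\wedge\dots\wedge e_a$. A vertex $gU$ is determined by the vectors $gv_1,\dots,gv_r$. In type $A$ we have $\bar ce_a=e_{a+1}$ for $a\leq r$. In type $C$ this holds for $a<r$, and $\bar ce_r=\pm e_k$, where the symplectic form pairs $e_1$ with $e_k$.

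Given $\delta\in\PP$, use Lemma~\ref{lemreduced} to choose $g_j$ with $\delta_{rj}=g_jU$ and $\delta_{rj+r}=g_j\bar cU$. Put $\eta_j=g_je_1$. Since $g_{j+1}\in g_j\bar cU$, induction on $a$ gives
\begin{equation}\label{wedge}
g_j(e_1\wedge\dots\wedge e_a)=\eta_j\wedge g_{j+1}(e_1\wedge\dots\wedge e_{a-1})=\eta_j\wedge\dots\wedge\eta_{j+a-1}.
\end{equation}
This holds for $a\leq r$, and in type $A$ for $a=k$ too. So in type $A$ any $k$ consecutive vectors $\eta_j$ have determinant $1$.

In type $C$, equation~\eqref{wedge} shows that any $r$ consecutive vectors $\eta_j$ are pairwise orthogonal. It also shows that $\eta_{j+r}\equiv g_j\bar ce_r$ modulo $\eta_{j+1},\dots,\eta_{j+r-1}$. Hence the symplectic form satisfies
\begin{equation}\label{gram}
\langle\eta_j,\eta_l\rangle=0\quad(|j-l|<r),\qquad\langle\eta_j,\eta_{j+r}\rangle=\pm1.
\end{equation}
The Gram matrix of $k$ consecutive vectors $\eta_j$ therefore has Pfaffian $\pm1$, so these vectors have determinant $\pm1$.

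Define vectors $\xi_i$ from $\gamma$ in the same way. Then $m^1_{i,j}=\xi_i\cdot\eta_j$.

\begin{lemma}\label{lemA}
A tiling $\M$ of type $A_{k-1}$ is tame if and only if $\M^1$ is a tame $\mathrm{SL}_k$-tiling and each $m^a_{i,j}$ is the contiguous $a\times a$ minor of $\M^1$ with top left entry $m^1_{i,j}$.
\end{lemma}

\begin{proof}
A tame tiling comes from a pair of paths, by Theorem~\ref{thm1}. It then has the stated form, by \eqref{wedge} and the Cauchy--Binet formula.

Conversely, let $\M^1$ be a tame $\mathrm{SL}_k$-tiling. In a contiguous square block of size $k+1$, the last column is a linear combination of the others. The coefficients are determined by the top $k$ rows and also by the bottom $k$ rows, so they do not change as the block slides vertically. The same applies to the first column. Hence every column of $\M^1$ is a combination of columns $0,\dots,k-1$.

This gives $m^1_{i,j}=\xi_i\cdot\eta_j$, where $\xi_i=(m^1_{i,0},\dots,m^1_{i,k-1})$ and $\eta_j\in R^k$. Any $k$ consecutive terms of either sequence have determinant $1$. The matrices $E_j=(\eta_j,\dots,\eta_{j+k-1})$ satisfy $E_j^{-1}E_{j+1}\in\bar cU$, so the vertices $\delta_{rj+n}=E_j\sigma_nU$, for $0\leq n<r$, form a path. The vectors $\xi_i$ give a path $\gamma$ likewise, and $\Phi(\gamma,\delta)$ consists of the contiguous minors of $\M^1$.
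\end{proof}

\begin{lemma}\label{lemgen}
In types $A_r$ and $C_r$, the ring $\LL$ is generated by the entries of the generic tiling.
\end{lemma}

\begin{proof}
Let $S$ be the subring generated by the entries, and let $(\gamma,\delta)$ be the universal pair over $\LL$. It is enough to show that this pair is equivalent to one defined over $S$, for then the identity map of $\LL$ factors through $S$.

The contiguous $k\times k$ blocks of $\M^1$ have entries in $S$ and determinant $\pm1$. By Cramer's rule, any $k$ consecutive vectors $\eta_j$ form a basis of the $S$-module $\Lambda$ spanned by all the $\eta_j$. In type $A$ we can therefore apply an element of $G(\LL)$ to arrange that $\Lambda=S^k$.

In type $C$, equation~\eqref{gram} shows that $\eta_j$ has symplectic products in $S$ with the basis $\eta_{j-r+1},\dots,\eta_{j+r}$. So the symplectic form is $S$-valued and unimodular on $\Lambda$. Over any commutative ring, if the first half of a basis is isotropic for a unimodular alternating form, then that half extends to a symplectic basis. Hence we can arrange that $\Lambda=S^k$ in this case too.

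Now every $\eta_j$ lies in $S^k$. So does every $\xi_i$, since $\xi_i\cdot\eta_j\in S$ for all $j$. As above, $\eta_0,\dots,\eta_{r-1}$ are the first columns of an element of $G(S)$. By \eqref{wedge}, this element represents $\delta_0$.

Suppose that a vertex of $\delta$ is $gU$ with $g\in G(S)$, and let $gx_a(t)\bar s_a^{\pm1}U$ be the next or previous vertex. Its $a$th vector is $g(\bar s_a^{\pm1}v_a\pm tv_a)$. This is one of the wedge products~\eqref{wedge}, so it has coordinates in $S$, and therefore $t\in S$. By induction, $\delta$ is defined over $S$. The same argument applies to $\gamma$.
\end{proof}

By Lemma~\ref{lemgen}, a tiling has at most one taming, which gives Theorem~\ref{thm3}(i) in these types. A tiling by nonzero integers has a taming $\LL\to\Q$, by Theorems~\ref{thm1} and~\ref{thm2}. The lemma shows that this taming takes values in $\Z$, which gives part~(ii).

\section{Tilings of type $G_2$}\label{sec6}

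To finish the proof of Theorem~\ref{thm3} we use a property of rank two: a path has an edge of each colour at each of its vertices.

\begin{lemma}\label{lemranktwo}
Let $r=2$ and let $R$ be a field.
\begin{enumerate}
\item For all $\gamma,\delta\in\PP$, some vertex of $\gamma$ is opposite some vertex of $\delta$.
\item Let $\gamma_{n-k},\dots,\gamma_{n+k}$ and $\delta_{l-k},\dots,\delta_{l+k}$ be finite paths with alternating colours, and suppose that $\gamma_n$ is opposite $\delta_l$. Then each vertex of either path is opposite some vertex of the other.
\end{enumerate}
\end{lemma}

\begin{proof}
For vertices $gU$ and $hU$, the Bruhat decomposition gives a unique $w\in W$ such that $g^Th\in U^-H\bar wU$, where $\bar w$ lifts $w$. Call the length of $w$ the \emph{defect} of the pair. The defect is symmetric in the two vertices, and it is zero exactly when they are opposite.

Choose $h$ so that $g^Th\in U^-H\bar w$, and replace $hU$ by a neighbour $hx_a(t)\bar s_a^{\pm1}U$. Then $w$ is replaced by $w$ or $ws_a$, so the defect changes by at most $1$. If $ws_a$ is shorter than $w$, then $\bar wx_a(t)\bar w^{-1}\in U^-$, so $w$ is necessarily replaced by $ws_a$.

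Every $w\neq1$ is shortened by $s_1$ or $s_2$. Hence a positive defect can always be lowered by moving the second vertex one step forwards or backwards along its path. This proves (i). In (ii), each vertex of the first path has defect at most $k$ with $\delta_l$, so we reach a vertex opposite to it within $k$ steps of $\delta_l$. The same holds with the paths exchanged.
\end{proof}

We prove Theorem~\ref{thm3}(i) in type $G_2$. Two tamings are equal if they agree in the localisation of $R$ at each maximal ideal, so we may assume that $R$ is local. Vertices over $R$ are then opposite if and only if their reductions to the residue field are opposite.

Suppose that $(\gamma,\delta)$ and $(\gamma',\delta')$ have the same tiling, and hence the same pairings. By Lemma~\ref{lemranktwo}(i), some $\gamma_n$ is opposite some $\delta_l$. By (G3), we can apply an element of $G(R)$ to the second pair so that $\gamma'_n=\gamma_n$ and $\delta'_l=\delta_l$.

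Assume that the two pairs agree within $k$ steps of these vertices. By Lemma~\ref{lemranktwo}(ii), $\gamma_{n+k}$ is opposite a vertex $z$ in the common part of $\delta$ and $\delta'$. The vertices $\gamma_{n+k+1}$ and $\gamma'_{n+k+1}$ have the same pairings with $z$, so they are equal, by Lemma~\ref{lemstep}. The other three ends are treated in the same way. By induction, the two pairs coincide.

For part (ii), let $\M$ be a tiling by nonzero integers, numbered as in the introduction. By Theorem~\ref{thm2}, it comes from a pair $(\gamma,\delta)$ over $\Q$, and it has a unique taming $f\colon\LL\to\Q$. Fix a prime $p$.

Let $m^1_{i+1,j+1}$ be an entry of $\M^1$ of least $p$-adic valuation $e$. Its square is a $3\times3$ minor of $\M^1$, so $2e\geq3e$, and $e=0$. By \eqref{rule}, one of
\[
m^2_{i,j},\quad m^2_{i,j+1},\quad m^2_{i+1,j},\quad m^2_{i+1,j+1}
\]
is also prime to $p$. Hence there are $n\in\{2i+1,2i+2\}$ and $l\in\{2j+1,2j+2\}$ such that both pairings of $\gamma_n$ and $\delta_l$ are units of $\Z_{(p)}$. After applying an element of $G(\Q)$, we have $\gamma_n=U$ and $\delta_l=\tau U$, with $\tau\in H(\Z_{(p)})$.

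Assume that both paths are defined over $\Z_{(p)}$ within $k$ steps of these vertices. Apply Lemma~\ref{lemranktwo}(ii) to the reductions of these finite paths modulo $p$. It shows that each end vertex is opposite, over $\Z_{(p)}$, a vertex $z$ of the other finite path. All pairings between the two paths are integers, so the formula of Lemma~\ref{lemstep} shows that the parameter $t$ of the next vertex lies in $\Z_{(p)}$.

By induction, both paths are defined over $\Z_{(p)}$, so $f(\LL)\subset\Z_{(p)}$. This holds for every $p$, and therefore $f(\LL)\subset\Z$. The proof of Theorem~\ref{thm3} is complete.

\section{Tilings that do not determine their paths}\label{sec7}

It remains to prove Theorem~\ref{thm4}. Let $O_a=\{c^j\omega_a:j\in\Z\}$ be the orbit of $\omega_a$ under the Coxeter element. The key step is to move these orbits off themselves simultaneously.

\begin{lemma}\label{lemorbits}
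There is an element $w\in W$ with the following property.
\begin{enumerate}
\item In types $E_6$, $E_7$, $E_8$ and $F_4$, we have $O_a\cap wO_a=\varnothing$ for every $a$.
\item In types $B_r$ $(r\geq4)$ and $D_r$ $(r\geq5)$, we have $O_a\cap wO_a=\varnothing$ whenever $\omega_a$ is a spin weight.
\end{enumerate}
Furthermore, in type $B_r$ the remaining orbits are trivial on some $\tau\neq1$ in $H(\Z)$, and in type $D_r$ they are orthogonal to some nonzero cocharacter of $H$.
\end{lemma}

\begin{proof}
The first renumbering move of Section~\ref{sec4} does not change $c$. The second replaces $c$ by $s_1cs_1$ and every $O_a$ by $s_1O_a$. So we may choose the numbering freely.

(i) Use a bipartite numbering. The Coxeter number $h$ is $12$, $18$, $30$ and $12$ in the four types. Put $k=11$ in type $E_8$ and $k=5$ otherwise. Then $k$ is prime to $h$, and $h/4\leq k\leq h/2$. Since the characters of $W$ are rational, there is an element $w\in W$ with $wcw^{-1}=c^k$.

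The set $wO_a$ is an orbit of $c$, so it either equals $O_a$ or is disjoint from it. Define $f(l)=(\omega_a,c^l\omega_a)$, using an invariant inner product; this is an even function of $l$. If $wO_a=O_a$, then
\[
f(1)=(w\omega_a,c^kw\omega_a)=f(k).
\]
It therefore suffices to show that $f(1)>0\geq f(k)$.

The root $\omega_a-c\omega_a=s_1\dotsb s_{a-1}\alpha_a$ contains $\alpha_a$ with coefficient $1$. Hence
\[
f(1)=\tfrac12|\alpha_a|^2\bigl((C^{-1})_{aa}-1\bigr).
\]
This is positive, because the least diagonal entry of $C^{-1}$ is $\tfrac43$, $\tfrac32$, $2$ and $2$ in the four types.

The word $(s_1\dotsb s_r)^{h/2}$ is reduced and represents $w_0$. So $c^l\omega_a-c^{l+1}\omega_a$ is a positive root for $0\leq l<h/2$, and $f$ is nonincreasing on $\{0,\dots,h/2\}$. In types $E_7$, $E_8$ and $F_4$ we have $c^{h/2}=-1$. Therefore $f(k)=-f(h/2-k)\leq-f(k)$, as required.

In type $E_6$, write $w_0\omega_a=-\omega_b$, so that $f(5)=-(\omega_b,c^{-1}\omega_a)$. If $b=a$, then this equals $-f(1)<0$. If $b\neq a$, then $b$ is not adjacent to $a$. The root $\omega_a-c^{-1}\omega_a$ involves only $\alpha_a$ and its neighbours, so $f(5)=-(\omega_b,\omega_a)<0$.

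(ii) Use the standard numbering and orthonormal basis $\varepsilon_1,\dots,\varepsilon_r$ of \cite{Bo}. Put $n=r$ in type $B_r$ and $n=r-1$ in type $D_r$, so that $n\geq4$. The Coxeter element acts by
\[
\varepsilon_1\mapsto\varepsilon_2\mapsto\dots\mapsto\varepsilon_n\mapsto-\varepsilon_1,
\]
and in type $D_r$ by $\varepsilon_r\mapsto-\varepsilon_r$. In the orbit of a spin weight, therefore, the first $n$ coordinates of each element are $\pm\tfrac12$, with at most one change of sign.

Let $w$ negate every second one of these $n$ coordinates. In type $D_r$, let it negate the last coordinate as well if this is needed to make $w\in W$. Each element of $wO_a$ then has at least $n-2\geq2$ changes of sign among its first $n$ coordinates, so it is not in $O_a$.

In type $B_r$ the other fundamental weights lie in the root lattice, so their orbits are trivial on the central element $\alpha_r^\vee(-1)$. In type $D_r$ they are $\varepsilon_1+\dots+\varepsilon_a$, for $a\leq r-2$, so their orbits are orthogonal to the cocharacter $2\varepsilon_r$.
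\end{proof}

We return to a bipartite numbering, so that frames are defined. For $\tau\in H(R)$ and a path $\delta$ with vertices $g_nU$, let $\delta^\tau$ have vertices $g_n\tau_nU$, where $\tau_n=\sigma_n^{-1}\tau\sigma_n$. These are well defined because $H$ normalises $U$, and they form a path because $\tau_{n-1}\bar s_{a(n)}=\bar s_{a(n)}\tau_n$. The effect of replacing $\delta$ by $\delta^\tau$ is
\begin{equation}\label{scale}
F(\delta)\longmapsto F(\delta)\tau,\qquad m^a_{i,j}\longmapsto\tau^{c^j\omega_a}\,m^a_{i,j}.
\end{equation}

Take $w$ from Lemma~\ref{lemorbits}, and lift it to a product $\bar w$ of elements $\bar s_a$. Consider the paths over $\Z$ given by
\[
\gamma_n=\sigma_nU,\qquad\delta_n=\bar w\sigma_nU.
\]
Their tiling has entries $m^a_{i,j}=\Delta_a(\bar c^{\,-i}\bar w\bar c^{\,j})$, which vanish unless $wc^j\omega_a=c^i\omega_a$. Thus $\M^a=0$ whenever $O_a\cap wO_a=\varnothing$. In types $E$ and $F$, the whole tiling is zero.

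In types $D$, $E$ and $F$, choose a primitive cocharacter $\chi$ orthogonal to all those $O_a$ with $\M^a\neq0$, and put $\tau=\chi(-1)\neq1$. In type $B$, take $\tau$ from Lemma~\ref{lemorbits}. By \eqref{scale}, the pairs $(\gamma,\delta)$ and $(\gamma,\delta^\tau)$ have the same tiling. They lie in different orbits, because the invariant $F(\gamma)^TF(\delta)$ changes from $\bar w$ to $\bar w\tau$. This proves Theorem~\ref{thm4}(i).

For part (ii), keep the cocharacter $\chi$. Let $q=2^e$, where $e\geq1$ is at least $|\langle\lambda,\chi\rangle|$ for every $\lambda$ in $O_1\cup\dots\cup O_r$. We construct paths $\gamma'$ and $\delta'$ over $\Z$ that agree with $\gamma$ and $\delta$ modulo $q$ and whose pairings with each other are all positive.

In the product $\bar w$, replace each factor $\bar s_a=x_a(-1)y_a(1)x_a(-1)$ by $x_a(q-1)y_a(1)x_a(q-1)$. The result $g\in G(\Z)$ is congruent to $\bar w$ modulo $q$. A product of elements $x_a(t)$ and $y_a(t)$ with $t>0$ lies in $U^-(\mathbb{R})H(\mathbb{R}_{>0})U(\mathbb{R})$ \cite[Section~2]{Lu}, so every $\Delta_a(g)$ is positive. Put $\gamma'_0=U$ and $\delta'_0=gU$.

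Now extend the two paths one vertex at a time, visiting the four ends in rotation. At each step we multiply the representative of the end vertex by $x_a(t)\bar s_a^{\pm1}$, where $t$ is a multiple of $q$. This preserves the congruence with $\gamma$ and $\delta$. By Lemma~\ref{lemstep}, the finitely many new $a$th pairings are affine functions of $t$, whose slopes are nonzero and all of one sign. So we can choose $t$ to make them all positive. The other pairings are unchanged.

The tiling of $(\gamma',\delta')$ consists of positive integers, and its $a$th matrix is divisible by $q$ unless $O_a$ is orthogonal to $\chi$. Work over $\Q$ and put $\delta''=(\delta')^{\chi(2)}$. By \eqref{scale} and the choice of $q$, the tiling $\Phi(\gamma',\delta'')$ also consists of positive integers.

Suppose that this tiling is tame over $\Z$. By Theorem~\ref{thm1} it comes from a pair of paths over $\Z$, and by Theorem~\ref{thm2} that pair is equivalent to $(\gamma',\delta'')$ under $G(\Q)$. Hence
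\[
F(\gamma')^TF(\delta'')=F(\gamma')^TF(\delta')\,\chi(2)\in G(\Z).
\]
It follows that $\chi(2)\in G(\Z)$, which is false because $\chi\neq0$. This completes the proof of Theorem~\ref{thm4}.

\end{document}
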